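\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
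\newcommand{\gp}{\mathrm{gp}}
\newcommand{\adj}{[\tfrac12]}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\colim}{colim}

\title{Comparing K- and L-Theory of $C^*$-Algebras without KK-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K- and L-theory, $C^*$-algebras, linking algebra}
\subjclass[2020]{46L80, 19G24, 55P42}

\begin{document}

\begin{abstract}
Land and Nikolaus classified the natural maps from connective topological $K$-theory to connective algebraic $L$-theory of complex $C^*$-algebras and showed that exactly one of them is multiplicative. They computed this map on homotopy groups and proved that periodic $K$- and $L$-theory agree after inverting $2$, for complex and for real algebras. We give a short proof of these results. A zig-zag through the linking algebra of a Hilbert module replaces $KK$-theory, and a calculation with a form of rank one replaces excision in $L$-theory.
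\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The topological $K$-groups and the algebraic $L$-groups of a complex $C^*$-algebra are naturally isomorphic \cite{Kar,Mil,Ros}. To compare the Baum--Connes and Farrell--Jones assembly maps one needs more, namely a comparison of spectrum valued functors. This was achieved by Land and Nikolaus \cite{LN}, and our aim is to simplify their proof.

Their argument builds a stable symmetric monoidal $\infty$-category from Kasparov's $KK$-theory, shows that $L$-theory descends to it, and applies the Yoneda lemma there. The resulting map is computed by means of Ranicki's Mayer--Vietoris and Rothenberg sequences. Land, Nikolaus and Schlichting \cite{LNS} later extended the integral comparison to real algebras and interpreted the map in topological Grothendieck--Witt theory. They too work in the $\infty$-category $KK$, of which Bunke \cite{Bun} has since given a homotopy theoretic construction.

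We keep the idea of using a Yoneda lemma, but prove it directly on the ordinary category of $C^*$-algebras. A finitely generated projective Hilbert module $E$ over a unital algebra $A$ gives two $*$-homomorphisms
\[ \C \longrightarrow \End_A(E\oplus A) \longleftarrow A. \]
They are functorial in the pair $(A,E)$, and a Morita invariant functor inverts the second. For such a functor the zig-zag therefore contracts the category of all pairs $(A,E)$ onto the object $(\C,\C)$. This takes care of all higher coherences, and no bivariant theory is needed. To compute the map we glue two explicit nullcobordisms. We use no excision theorem for $L$-theory and no Grothendieck--Witt theory.

Several ingredients have precedents. Linking algebras are due to Brown, Green and Rieffel \cite{BGR}, and the Yoneda argument for the group $K_0$ appears in Higson's work \cite{Hig}. Meyer \cite{Mey} shows that inverting corner embeddings produces the bicategory of proper correspondences. Our Proposition~\ref{link} can be viewed as a case of the Yoneda lemma in such a localization, proved without constructing it. Bunke \cite[\S10]{Bun} relates $KK$-theoretic $K$-theory to the group completion of a space of projections. That connective topological $K$-theory arises from algebraic $K$-theory by forcing homotopy invariance is in \cite[Proposition 10.2]{Sch} and, as a universal property, in \cite[Theorem A]{AS}; Lemma~\ref{model} is a unitary variant. From \cite{LN} we also take the use of Day convolution for non-unital algebras, the plan of computing the map through a suspension homomorphism, and the retraction from complex to real algebras. We prove what we need of all this.

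\subsection{Statement of results}
We use the language of $\infty$-categories \cite{HTT,HA}. Let $\cC$ be the category of separable, not necessarily unital $C^*$-algebras over $\F\in\{\R,\C\}$, with the maximal tensor product. Let $K,L\colon\cC\to\Sp$ be topological $K$-theory and projective symmetric $L$-theory, and let $k,\ell$ be their connective covers. Thus $K$ means $KO$ if $\F=\R$. We prove the following three results, which are Theorems A, B and C of \cite{LN}.

\begin{ThmA}
Let $\F=\C$. Evaluation at $1\in\pi_0k\C$ is a bijection
\[ \pi_0\Map_{\Fun(\cC,\Sp_{\geq0})}(k,\ell)\longrightarrow\pi_0\ell\C=\Z. \]
The space of lax symmetric monoidal transformations $\tau\colon k\to\ell$ is contractible, and the underlying transformation of $\tau$ corresponds to $1\in\Z$.
\end{ThmA}

\begin{ThmB}
Let $\F=\C$, $A\in\cC$, $m\geq0$ and $n\in\{2m,2m+1\}$. Then $\pi_n\tau_A$ is $2^m$ times an isomorphism. In particular, there is an exact sequence
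\[ 0\to\{x\in\pi_nkA\mid 2^mx=0\}\to\pi_nkA\xrightarrow{\tau_A}\pi_n\ell A\to\pi_n\ell A/2^m\pi_n\ell A\to0. \]
\end{ThmB}

\begin{ThmC}
For $\F=\C$ and for $\F=\R$ there is an equivalence $K\adj\simeq L\adj$ of lax symmetric monoidal functors $\cC\to\Sp$.
\end{ThmC}

The other two theorems in the introduction of \cite{LN} are an application of Theorem C to assembly maps and an independent statement about the spectra $KU$ and $L\C$. We do not revisit them.

\subsection{Organisation of the paper}
Section~\ref{prelim} lists the classical facts that we use and computes the $L$-groups of complex $C^*$-algebras. In Section~\ref{construction} we establish the universal property of $k$ and deduce Theorem A. Theorem B is proved in Section~\ref{effect} and Theorem C in Section~\ref{applications}.

\section{Preliminaries on $K$- and $L$-theory}\label{prelim}

\subsection{$C^*$-algebras and $K$-theory}
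Let $\cU\subseteq\cC$ be the \emph{full} subcategory of unital algebras, including $0$. Let $\cU_1\subseteq\cU$ have the same objects and only the unital morphisms. We write $A^+$ for $A$ with a new unit adjoined, $I=[0,1]$, and $\map_\cD$ for mapping spectra in $\Fun(\cD,\Sp)$.

\begin{Def}\label{adm}
A functor $F\colon\cC\to\Sp$ is \emph{admissible} if it is
\begin{enumerate}
\item \emph{homotopy invariant}: it inverts $A\to C(I,A)$ for all $A$;
\item \emph{Morita invariant}: it inverts the inclusion $qBq\to B$ of every full corner, meaning that $B$ is unital and $q\in B$ is a projection which generates $B$ as an ideal;
\item \emph{split exact}: $F(0)=0$, and split extensions are sent to fibre sequences.
\end{enumerate}
\end{Def}

These conditions can be tested on homotopy groups. Hence they pass to connective covers and to $F\adj$. By (3), an admissible functor preserves finite products and satisfies $F(A^+)\simeq F(A)\oplus F(\F)$.

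We use the following standard properties of $K$, see \cite{Bla,Joa}. Its homotopy groups are the usual $K$-groups, so it is admissible. It sends all extensions to fibre sequences. It is lax symmetric monoidal with unit $1=[\F]\in K_0(\F)$. The Bott element $\beta\in\pi_*K\F$, of degree $2$ or $8$, is invertible.

\begin{Lemma}\label{pi0}
If $F$ is admissible, a natural homomorphism $K_0\to\pi_0F$ on $\cU$ is determined by the image of $1\in K_0(\F)$.
\end{Lemma}
\begin{proof}
A projection $p\in M_n(A)$ is a morphism $\F\to M_n(A)$. It sends $1$ to the image of $[p]\in K_0(A)$ under the corner inclusion $A\to M_n(A)$, which $F$ inverts.
\end{proof}

\begin{Lemma}\label{restrict}
Let $F$ be admissible and let $X\colon\cC\to\Sp$ satisfy $X(0)=0$. Then restriction gives equivalences $\map_\cC(X,F)\simeq\map_\cU(X,F)\simeq\map_{\cU_1}(X,F)$.
\end{Lemma}
\begin{proof}
Let $\cD$ be $\cC$ or $\cU$. Unitalization is left adjoint to the inclusion $\cU_1\to\cD$, so $\map_{\cU_1}(X,F)\simeq\map_\cD(X,F((-)^+))$. Under this equivalence, restriction is induced by $F\to F((-)^+)$, whose cofibre is the constant functor $F(\F)$. The spectrum of maps from $X$ to a constant functor vanishes, since $0$ is terminal in $\cD$ and so $\colim_\cD X=X(0)=0$.
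\end{proof}

Next let $F\colon\cU\to\Sp$ be homotopy invariant and preserve finite products. Apply it to the square
\begin{equation}\label{square}
\vcenter{\xymatrix{C(S^1,A)\ar[r]\ar[d]_{\ev_0} & C(I,A)\ar[d]^{(\ev_0,\ev_1)}\\ A\ar[r]^-{\mathrm{diag}} & A\times A.}}
\end{equation}
This gives a map from $F(C(S^1,A))$ to the pullback of the other three terms, which is $F(A)^{S^1}\simeq F(A)\oplus\Omega F(A)$. Writing $\wt\pi_nF(C(S^1,A))$ for the kernel of $\ev_0$ on $\pi_n$, we obtain a homomorphism
\[ \partial_F\colon\wt\pi_nF(C(S^1,A))\longrightarrow\pi_{n+1}F(A), \]
natural in $F$. By excision $\partial_K$ is an isomorphism, and hence so is $\partial_k$ for $n\geq0$.

\subsection{$L$-theory of involutive rings}
Let $R$ be a unital ring with involution containing $\frac12$. Modules are finitely generated projective. We need the following foundations. For (L1)--(L3) see \cite{Ran80}, \cite[\S\S1.6--1.7]{Ran81} and \cite[\S13]{Ran92}; the monoidal structure in (L4) is constructed in \cite{LM1,LM2}. Sign conventions will not matter.

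\begin{enumerate}
\item[(L1)] An $n$-dimensional symmetric Poincar\'e complex over $R$ defines a point of $\Omega^{\infty+n}LR$, and a cobordism defines a path, naturally in $R$. This identifies $L_n(R)$ with the cobordism group. The loop formed by two nullcobordisms $W_0,W_1$ of the same complex represents $[W_0\cup-W_1]\in L_{n+1}(R)$.
\item[(L2)] $L_0(R)$ and $L_2(R)$ are the Witt groups of nonsingular hermitian and skew-hermitian forms. The group $L_1(R)$ is generated by isomorphism classes of \emph{formations} $(M;N_0,N_1)$, that is, nonsingular hermitian forms with two Lagrangians. The relations are additivity under direct sums and
\[ [M;N_0,N_1]+[M;N_1,N_2]=[M;N_0,N_2],\qquad [M;N_0,N_1]=0\ \text{ if }M=N_0\oplus N_1. \]
\item[(L3)] A Lagrangian of $M$ defines a nullcobordism of $M$. The Poincar\'e complex of a formation is the union of its two nullcobordisms. Suppose that a third Lagrangian $N$ is complementary to both $N_0$ and $N_1$, so that $N_1$ is the graph of some $\gamma\colon N_0\to N$. Then the formation is the boundary of the skew-hermitian form $\theta(x,y)=\langle x,\gamma y\rangle$ on $N_0$, which thus defines a nullcobordism of it, naturally in $R$. If moreover $M=N_0\oplus N_1$, the boundary is acyclic and the nullcobordism is the closed complex given by the nonsingular form $\theta$.
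\item[(L4)] $L$ is lax symmetric monoidal on unital rings with involution and preserves finite products. Under the Morita isomorphism $L_*(M_2(R))\cong L_*(R)$, the scalar inclusion $R\to M_2(R)$ induces multiplication by $2$. We have $L_*(\R)=\Z[x^{\pm1}]$ with $|x|=4$, and $L_*(\C)=\Z[b^{\pm1}]$, where $b\in L_2(\C)$ is the class of the rank one form $\langle i\rangle$.
\end{enumerate}

\subsection{$L$-theory of $C^*$-algebras}
For $A\in\cC$ one defines $LA$ as the fibre of $L(A^+)\to L\F$. On $\cU_1$ this agrees with the previous functor, because there $A^+\cong A\times\F$ naturally. The next result is the classical one \cite{Kar,Mil,Ros}. We include the proof since we need the explicit isomorphisms.

For a Hilbert module $E$, let $-E$ denote $E$ with the negative of its inner product. For a unitary $u$ of $E$ with graph $\Gamma_u$, put $w(u)=[E\oplus-E;\Gamma_1,\Gamma_u]$.

\begin{Prop}\label{groups}
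For a unital complex $C^*$-algebra $A$, the assignments $[E]\mapsto[E]$ and $[u]\mapsto w(u)$ define isomorphisms $K_0(A)\to L_0(A)$ and $K_1(A)\to L_1(A)$. For $\F=\C$ the functors $L$ and $\ell$ are admissible.
\end{Prop}
\begin{proof}
Let $M$ be a nonsingular hermitian form. After choosing a Hilbert module structure on $M$, the form is $(x,hy)$ with $h$ self-adjoint and invertible. Replacing the inner product by $(x,|h|y)$ replaces $h$ by the self-adjoint unitary $J=h|h|^{-1}$, whose eigenspaces give $M=E_+\oplus-E_-$. The choices form a convex set, so any two such decompositions are homotopic. A summand of $M$ with orthogonal projection $p$ is a Lagrangian if and only if $p=J(1-p)J$, that is, if and only if $2p-1$ anticommutes with $J$. This means that $2p-1=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$. So the Lagrangians are exactly the graphs $\Gamma_u$ of unitaries $u\colon E_+\to E_-$. Two of them, $\Gamma_u$ and $\Gamma_v$, are complementary if and only if $u-v$ is invertible.

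It follows that $[M]\mapsto[E_+]-[E_-]$ is well defined on $L_0(A)$ and inverse to the first map.

It also follows that every formation has class $w(u)$ for some $u$. By (L2) we have $w(uv)=w(u)+w(v)$ and $w(u\oplus1)=w(u)$. If $\|u-1\|<2$, then $\Gamma_{-1}$ is complementary to $\Gamma_1$ and $\Gamma_u$, so $w(u)=0$. Hence $w$ induces a surjection $K_1(A)\to L_1(A)$. A left inverse is given by $[M;\Gamma_u,\Gamma_v]\mapsto[u^*v]$. This respects the last relation in (L2) because a unitary whose spectrum misses $1$ is homotopic to the identity, and it clearly respects the others.

Multiplying by powers of $\beta$ and $b$ gives natural isomorphisms $K_n\cong L_n$ on $\cU_1$ for all $n$. Taking kernels along $A^+\to\C$ extends them to $\cC$. Since $K$ is admissible, so are $L$ and $\ell$.
\end{proof}

\section{Construction of the map}\label{construction}

In this section $\F$ is $\R$ or $\C$. The main step towards Theorem A is the following universal property.

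\begin{Thm}\label{universal}
For every admissible $F$, evaluation at $1\in\pi_0k\F$ is an equivalence $\map_\cC(k,F)\to F(\F)$.
\end{Thm}

We first prove the analogue for the groupoid of Hilbert modules. We then group complete, and finally take the topology into account.

\subsection{The linking algebra}
For $A\in\cU$ let $V(A)$ be the groupoid of finitely generated projective right Hilbert $A$-modules and unitaries, with \emph{no} topology on the morphisms. We regard it as a space, pointed by the zero module. It is a functor on $\cU$ by $f_*E=E\otimes_Af(1)A'$ for $f\colon A\to A'$. Let $e_1,\dots,e_n$ be the minimal projections of the algebra $\F^n$, and put $e=(e_1\F^n,\dots,e_n\F^n)\in V(\F^n)^n$.

\begin{Prop}\label{link}
If $F$ is Morita invariant and $n\geq1$, evaluation at $e$ is an equivalence
\[ \map_\cU(\Sigma^\infty_+V^n,F)\longrightarrow F(\F^n). \]
\end{Prop}
\begin{proof}
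Let $\cJ$ be the category of elements of $V^n$. Its objects are pairs $(A,E)$ with $E=(E_1,\dots,E_n)\in V(A)^n$. A morphism $(A,E)\to(A',E')$ is a $*$-homomorphism $f\colon A\to A'$ together with unitaries $f_*E_i\to E_i'$. Put $G(A,E)=F(A)$ and $o=(\F^n,e)$. The map in question is the projection $\ev_o\colon\lim_\cJ G\to G(o)$.

Given $(A,E)$, let
\[ B=\End_A(E_1\oplus\dots\oplus E_n\oplus A), \]
and let $p_1,\dots,p_n,q\in B$ be the projections onto the summands. Then $qBq=A$ and $p_iBq=E_i$. The corner $qBq$ is full, because each $E_i$ is a summand of a finitely generated free module. A morphism in $\cJ$ identifies $f_*(E_1\oplus\dots\oplus E_n\oplus A)$ with the orthogonal summand $E_1'\oplus\dots\oplus E_n'\oplus f(1)A'$ of $E_1'\oplus\dots\oplus E_n'\oplus A'$. It therefore induces, functorially, a $*$-homomorphism $B\to B'$. This sends $p_i$ to $p_i'$ and restricts to the given maps on $A$ and on the $E_i$. We obtain an endofunctor $\Phi(A,E)=(B,(p_iB)_i)$ of $\cJ$ and natural transformations
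\[ \mathrm{const}_o\xrightarrow{\ \alpha\ }\Phi\xleftarrow{\ \iota\ }\id_\cJ. \]
Here $\alpha$ is given by $\F^n\to B$, $e_i\mapsto p_i$. The transformation $\iota$ is given by the inclusion $qBq\to B$ and the multiplication maps $p_iBq\otimes_{qBq}qB\to p_iB$, which are unitary since the corner is full.

By assumption $G$ inverts $\iota$, so we can form
\[ s\colon G(o)\xrightarrow{\mathrm{diag}}\lim_\cJ(G\circ\mathrm{const}_o)\xrightarrow{\alpha_*}\lim_\cJ(G\circ\Phi)\xrightarrow{\iota_*^{-1}}\lim_\cJ G. \]
Any transformation $\gamma\colon\Psi\to\Psi'$ of endofunctors of $\cJ$ gives a homotopy $\gamma_*\Psi^*\simeq\Psi'^*$ of maps $\lim G\to\lim(G\circ\Psi')$. Hence $\alpha_*\circ\mathrm{diag}\circ\ev_o\simeq\Phi^*\simeq\iota_*$, that is, $s\circ\ev_o\simeq\id$. On the other hand $\ev_o\circ s\simeq G(\iota_o)^{-1}G(\alpha_o)$. This is an equivalence, because $\alpha_o$ is the inclusion of the upper left corner $\F^n\to M_2(\F^n)$. Thus $\ev_o$ has a left and a right inverse.
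\end{proof}

\subsection{The universal property of $k$}
Direct sum makes $V$ a functor to special $\Gamma$-spaces \cite{Seg}. We write $V\langle S\rangle$ for its value on a finite pointed set $S$, so $V\langle S\rangle\simeq V^n$ if $S$ has $n$ points besides the base point. Segal's group completion is the connective spectrum
\[ V^\gp=\colim_m\,\Sigma^{-m}\Sigma^\infty|V\langle S^m_\bullet\rangle|, \]
where $S^m_\bullet$ is the $m$-fold smash power of the simplicial circle.

\begin{Lemma}\label{gp}
If $F$ is admissible, evaluation at $\F\in V(\F)$ is an equivalence $\map_\cU(V^\gp,F)\to F(\F)$.
\end{Lemma}
\begin{proof}
As $0$ is initial in $\cU$, we have $\lim_\cU F=F(0)=0$. So Proposition~\ref{link} also holds with $\Sigma^\infty$ in place of $\Sigma^\infty_+$. The assembly map $S\wedge V\to V\langle S\rangle$, which is natural in $S$, is the inclusion $V\vee\dots\vee V\to V^n$. By the proposition, $\map_\cU(\Sigma^\infty-,F)$ turns it into the map $F(\F^n)\to F(\F)^n$ induced by the projections, and this is an equivalence. Now insert $S=S^m_\bullet$, realize, desuspend and pass to the colimit. We find that $\map_\cU(-,F)$ inverts $\Sigma^\infty V\to V^\gp$. The case $n=1$ of the proposition finishes the proof.
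\end{proof}

For a functor $X$ from $\cU$ to spaces or spectra, consider the usual singular construction $hX(A)=|X(C(\Delta^\bullet,A))|$. The prism decomposition of $\Delta^\bullet\times I$ shows that $hX$ sends homotopic morphisms to homotopic maps, so $hX$ is homotopy invariant. If $X$ is already homotopy invariant, then $X\to hX$ is an equivalence. The two natural maps $hX\to hhX$ differ by interchanging the simplicial directions, so both are equivalences. By \cite[Proposition 5.2.7.4]{HTT}, $h$ is left adjoint to the inclusion of the homotopy invariant functors.

Put $k'=h(V^\gp)$. For admissible $F$, Lemma~\ref{gp} gives
\begin{equation}\label{kprime}
\map_\cU(k',F)\simeq\map_\cU(V^\gp,F)\simeq F(\F).
\end{equation}
In particular $1\in\pi_0k\F$ determines a map $k'\to k$. The next lemma says that $k'$ is a model for connective $K$-theory.

\begin{Lemma}\label{model}
The map $k'\to k$ is an equivalence of functors on $\cU$.
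\end{Lemma}
\begin{proof}
Every object of $V(C(\Delta^n,A))$ is isomorphic to a constant one. Hence $hV(A)\simeq\coprod_{[E]}BU(E)$, where the unitary groups now carry the norm topology. Segal's construction commutes with realization, so $k'(A)$ is the group completion of $hV(A)$. The group completion theorem \cite{Seg,MS} identifies $\Omega^\infty k'(A)$ with the telescope $K_0(A)\times BU_\infty(A)$ of the self-map $-\oplus A$ of $hV(A)$. No plus construction occurs, as $\pi_0U_\infty(A)$ is abelian.

By the clutching construction, modules over $C(S^1,A)$ are the same as bundles of $A$-modules over the circle, so $hV(C(S^1,A))\simeq hV(A)^{S^1}$. In other words $hV$ sends \eqref{square} to a pullback. The same then holds for the telescope, so $\partial_{k'}$ is an isomorphism for $n\geq0$, as is $\partial_k$.

By Lemma~\ref{pi0}, the map $k'\to k$ induces the identity of $K_0$ on $\pi_0$. If it is an isomorphism on $\pi_n$ for all $A$, then naturality of $\partial$ shows that it is one on $\pi_{n+1}$.
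\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Combine Lemma~\ref{restrict}, Lemma~\ref{model} and \eqref{kprime}.
\end{proof}

\subsection{Multiplicative properties}
We equip $\Fun(\cC,\Sp)$ with Day convolution, for which the commutative algebras are the lax symmetric monoidal functors \cite{Gla}, \cite[\S2.2.6]{HA}. The functors $y^D=\Sigma^\infty_+\Hom(D,-)$ generate this category under shifts and colimits. The unit is $y^\F$, and $\map_\cC(y^D\otimes X,F)\simeq\map_\cC(X,F(D\otimes-))$.

By the Yoneda lemma, the admissible functors are the local objects for a set of maps closed under shifts. So their inclusion has a left adjoint $\Lambda$ \cite[Proposition 5.5.4.15]{HTT}.

\begin{Lemma}
The admissible functors inherit a symmetric monoidal structure for which $\Lambda$ is symmetric monoidal. Its commutative algebras are the admissible lax symmetric monoidal functors.
\end{Lemma}
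\begin{proof}
By \cite[Proposition 2.2.1.9]{HA} it suffices that the maps inverted by $\Lambda$ are closed under tensoring with each $y^D$. This holds if $F(D\otimes-)$ is admissible whenever $F$ is. As $F(D\otimes-)$ is a retract of $F(D^+\otimes-)$, we may assume that $D$ is unital. Then $D\otimes-$ commutes with $C(I,-)$, preserves split extensions and preserves full corners; for the identity $D\otimes qBq=(1\otimes q)(D\otimes B)(1\otimes q)$ see \cite[\S3.6]{BO}.
\end{proof}

\begin{Prop}\label{monoidal}
Let $F$ be admissible.
\begin{enumerate}
\item Every lax symmetric monoidal structure on $F|_{\cU_1}$ extends to $F$, uniquely up to equivalence.
\item For every lax symmetric monoidal structure on $F$, the space of lax symmetric monoidal transformations $k\to F$ is contractible.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The inclusion $j\colon\cU_1\to\cC$ is symmetric monoidal. Hence the left Kan extension $j_!$ is symmetric monoidal for Day convolution, and $j_!\dashv j^*$ lifts to commutative algebras \cite[Corollary 3.8]{Nik}. Lemma~\ref{restrict} says that the counit induces an equivalence $\Lambda j_!j^*F\simeq F$. An algebra structure on $j^*F$ thus gives one on $F$, and the unit $j^*F\to j^*\Lambda j_!j^*F$ identifies its restriction with the given structure. For any other extension, the equivalence $\Lambda j_!j^*F\to F$ is a map of algebras.

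(2) By Theorem~\ref{universal}, the unit $y^\F\to k$ induces an equivalence $\Lambda y^\F\simeq k$. So $k$ is the tensor unit among admissible functors, and hence the initial commutative algebra there.
\end{proof}

For $\F=\C$, part (1) together with (L4) and Proposition~\ref{groups} makes $L$, and therefore $\ell$, lax symmetric monoidal on $\cC$. By uniqueness this is the structure considered in \cite{LN}.

\begin{proof}[Proof of Theorem A]
The functor $\ell$ is admissible. Apply Theorem~\ref{universal} and Proposition~\ref{monoidal}(2) to it. The transformation $\tau$ preserves units, so it corresponds to $1\in\Z$.
\end{proof}

\section{The effect on homotopy groups}\label{effect}

In this section $\F=\C$. Since $\tau$ commutes with $\partial$, we need to compute $\partial_L$ in low degrees.

\subsection{Gluing nullcobordisms}
\begin{Lemma}\label{glue}
Let $A$ be unital and let $X$ be an $n$-dimensional Poincar\'e complex over $C(S^1,A)$. Let $W$ be a nullcobordism of the induced complex $X_I$ over $C(I,A)$. Its values $W_0,W_1$ at the endpoints are nullcobordisms of the same complex $X_0$ over $A$, and $\partial_L[X]=[W_0\cup-W_1]$ up to a universal sign.
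\end{Lemma}
\begin{proof}
Put $T=\Omega^{\infty+n}L$. A point of the pullback defining $\partial_L$ consists of $x\in T(A)$, $y\in T(C(I,A))$, and paths from $x$ to $y_0$ and to $y_1$. The image of $X$ is $(X_0,X_I,\mathrm{const},\mathrm{const})$. Moving $y$ along $W$ deforms it to $(X_0,0,W_0,W_1)$. This point lies in the fibre $\Omega T(A)$ over $y=0$, where it is the loop formed by $W_0$ and $W_1$. Now use (L1).
\end{proof}

\begin{Lemma}\label{low}
For unital $A$, the map $\tau_A$ is an isomorphism on $\pi_0$ and $\pi_1$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{pi0}, $\pi_0\tau$ is the isomorphism of Proposition~\ref{groups}. For $\pi_1$ it therefore suffices to show that $\partial_L\colon\wt L_0(C(S^1,A))\to L_1(A)$ is an isomorphism.

For $u\in U_r(A)$ let $E_u=\{\xi\in C(I,A^r)\mid\xi(1)=u\xi(0)\}$. The clutching isomorphism $K_1(A)\cong\wt K_0(C(S^1,A))\cong\wt L_0(C(S^1,A))$ sends $[u]$ to the class of $X=E_u\oplus-E_1$. Over $C(I,A)$ both $E_u$ and $E_1$ become $C(I,A^r)$, and the diagonal is a Lagrangian of $X_I$. Identify $X_0$ with $A^r\oplus-A^r$ by $\xi\mapsto\xi(0)$. Then this Lagrangian is $\Gamma_1$ at $0$ and $\Gamma_u$ at $1$. By Lemma~\ref{glue} and (L3) we get $\partial_L[X]=\pm w(u)$, and $w$ is an isomorphism by Proposition~\ref{groups}.
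\end{proof}

The factor $2$ in the next lemma is the jump in the signature of a rank one form that passes through zero. The form is the one attached to three Lagrangians in the theory of the Maslov index and in \cite{Wal}.

\begin{Lemma}\label{bott}
We have $\tau_\C(\beta)=\pm2b$.
\end{Lemma}
\begin{proof}
For $t\in I$ put $y(t)=ie^{\pi it}$ and $z=y^2$. Then $z$ is a loop of winding number one with $z(0)=z(1)=-1$. So the formation $X=(M;\Gamma_1,\Gamma_z)$ on $M=C(S^1)\oplus-C(S^1)$ generates $\wt L_1(C(S^1))=L_1(C(S^1))\cong\Z$. Since $\partial_k$ and $\pi_1\tau$ are isomorphisms, $\tau_\C(\beta)=\pm\partial_L[X]$.

The path $y$ avoids $1$, so $y-1$ and $z-y$ are invertible in $C(I)$. Over $C(I)$ the Lagrangian $\Gamma_y$ is therefore complementary to $\Gamma_1$ and $\Gamma_z$, and (L3) provides a nullcobordism $W$ of $X_I$. The identity
\[ (1,1)-(1+\bar y)(1,y)=-\bar y\,(1,z) \]
shows that $\gamma(1,1)=-(1+\bar y)(1,y)$. Hence $W$ is given by the rank one form
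\[ \theta=-(1+\bar y)(1-y)=y-\bar y=2i\cos(\pi t). \]
The complex $X_0$ is acyclic, as $\Gamma_1$ and $\Gamma_{-1}$ are complementary. So $W_0$ and $W_1$ are the closed complexes $\langle2i\rangle$ and $\langle-2i\rangle$, and Lemma~\ref{glue} gives $\pm\partial_L[X]=b-(-b)=2b$.
\end{proof}

\subsection{The proof of Theorem B}
As $\tau_A$ is a retract of $\tau_{A^+}$, Lemma~\ref{low} holds for all $A\in\cC$. Let $i=n-2m\in\{0,1\}$. Multiplication by $\beta^m$ is an isomorphism $\pi_ikA\to\pi_nkA$, and multiplication by $b^m$ is an isomorphism $\pi_i\ell A\to\pi_n\ell A$. Since $\tau$ is multiplicative, Lemma~\ref{bott} gives
\[ \tau_A(\beta^mx)=2^m(\pm b)^m\,\tau_A(x)\qquad\text{for }x\in\pi_ikA. \]
Thus $\pi_n\tau_A$ is $2^m$ times an isomorphism. \qed

\section{Application to the periodic theories}\label{applications}

\subsection{Real algebras}
\begin{Prop}\label{half}
For $\F=\C$ and $\F=\R$, the functor $L\adj$ is admissible. There is a lax symmetric monoidal transformation $\tau^\F\colon k\to L\adj$ which induces isomorphisms $\pi_nk\adj\cong\pi_nL\adj$ for $n\geq0$.
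\end{Prop}
\begin{proof}
For $\F=\C$ this follows from Proposition~\ref{groups} and Theorems A and B. Let $\F=\R$. For unital $A$, the embedding $\C\subseteq M_2(\R)$ gives natural unital maps
\begin{equation}\label{transfer}
A\longrightarrow A_\C=A\otimes_\R\C\longrightarrow M_2(A).
\end{equation}
Their composite is the scalar inclusion, which is inverted by $k\adj$ and, by (L4), by $L\adj$. So $L_*(A)\adj$ is a natural retract of $L_*(A_\C)\adj$. This extends to all of $\cC$, since complexification commutes with unitalization. Complexification also preserves the diagrams in Definition~\ref{adm}. Hence $L\adj$ is admissible, and Proposition~\ref{monoidal} provides its monoidal structure and the transformation $\tau^\R$.

Neither $k'(B)$ nor $LB$ depends on whether a unital complex algebra $B$ is regarded as real or as complex. By Lemma~\ref{model}, $\tau^\R$ thus restricts to a transformation $k\to L\adj$ on the complex version of $\cU_1$. It sends $1$ to $1$, by naturality along $\R\to\C$. By Lemma~\ref{restrict} and Theorem~\ref{universal} it agrees with $\tau^\C$. So the last claim holds for $A_\C$. By \eqref{transfer}, $\tau^\R_A\adj$ is a retract of $\tau^\R_{A_\C}\adj$, which proves the claim for unital $A$. In general $\tau^\R_A$ is a retract of $\tau^\R_{A^+}$.
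\end{proof}

\subsection{The proof of Theorem C}
By Proposition~\ref{half}, $\tau^\F(\beta)$ generates $L_{|\beta|}(\F)\adj$ as a $\Z\adj$-module, so it is invertible by (L4). The symmetric monoidal functor $\Sp\to\Fun(\cC,\Sp)$, $X\mapsto X\otimes y^\F$, is left adjoint to evaluation at $\F$. Therefore
\[ K\adj\longleftarrow k\xrightarrow{\ \tau^\F\ }L\adj \]
is a diagram of commutative $k\F$-algebras in $\Fun(\cC,\Sp)$. Extend scalars along the map of $\mathbb{E}_\infty$-rings $k\F\to k\F[\frac12,\beta^{-1}]$, which inverts $2$ and $\beta$ objectwise. The outer terms do not change. Both maps become equivalences, because after inverting $2$ they are isomorphisms on $\pi_n$ for all $n\geq0$. We obtain equivalences of lax symmetric monoidal functors $K\adj\simeq k[\tfrac12,\beta^{-1}]\simeq L\adj$. \qed

\end{document}
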